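# The norms of a random polynomial on a compact homogeneous space: an asymptotic formula with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be uniformly distributed on the unit sphere of an $N$-dimensional invariant subspace of $L^2(M)$, where $M$ is a compact isotropy irreducible space. Gichev bounded the means of $\|u\|_p$ from above. For strongly isotropy irreducible $M$ of dimension at least two, we determine $\|u\|_p$ up to an additive error of mean size $O((\log N)^{-1/6})$, uniformly over all invariant subspaces and all $1\le p\le\infty$. The answer is an explicit functional of the Laplace spectrum of the subspace, and the exponent $1/6$ is optimal. The upper bound holds on every compact normal homogeneous space. In particular, we prove Gichev's conjecture on the uniform norm in eigenspaces, with the exact constant.

## 1. Introduction

Let $M=G/H$ be a connected homogeneous space of a compact Lie group, of dimension $m\ge1$. We give it the metric induced by a bi-invariant metric on $G$. This setting includes every compact isotropy irreducible space.

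The space $M$ is *strongly isotropy irreducible* if the identity component $H^0$ acts irreducibly on the tangent space at the base point $o$. All irreducible symmetric spaces of compact type have this property.

Norms $\|\cdot\|_p$ refer to the invariant probability measure. Let $\mathcal E\neq0$ be a real $G$-invariant subspace of $L^2(M)$, orthogonal to the constants, of finite dimension $N$. Then $N\ge2$. We write $\mathsf M$ for the average over $u$ in the unit sphere of $\mathcal E$. Constants $C,c>0$ depend only on $G$, $H$ and the metric.

### 1.1. Previous results

Let $ms^2$ be the mean of the eigenvalues of $-\Delta$ on $\mathcal E$, and put $\kappa=s\sqrt N$. For isotropy irreducible $M$, Gichev [Gi, Theorem 4 and the remark after it] obtained

$$\mathsf M\|u\|_p<\sqrt{\frac{p+1}{e}}\quad(p\ge2),\qquad \mathsf M\|u\|_\infty\le\big(e^{m-1/2}+o(1)\big)\sqrt{\log\kappa}\quad(\kappa\to\infty).\tag{1}$$

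He noted that the second bound can be vacuous, as for the spectrum $\{1,\dots,n,n!\}$ on the circle, and asked for a refinement. He also conjectured that its order is sharp for eigenspaces on strongly isotropy irreducible spaces.

The strongest related results known to me are the following.

* For spherical harmonics and for spectral windows on compact manifolds, Burq and Lebeau [BL] proved that the mean uniform norm has order $\sqrt{\log\mu}$, where $\mu$ is the frequency. For Zoll and aperiodic manifolds, Canzani and Hanin [CH] obtained the upper constant $16\sqrt{2m}$. They report that the method of [BL] gives about $1.49\sqrt m$.
* Ling and Wang [LW] found the order of the mean $L^p$ norm, for fixed $p\le\infty$, on the span of all eigenfunctions below a given frequency.
* The leading term of the uniform norm is known for some ensembles with a single frequency scale. See Halász [Ha] for trigonometric polynomials and Feng and Zelditch [FeZ] for holomorphic sections.
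* For general invariant Gaussian fields, the Dudley–Fernique theorem determines the expected supremum up to a constant factor, through an entropy integral. See Marcus and Pisier [MP].

### 1.2. New results

Write $\mathcal E=\bigoplus_j\mathcal E_j$, where $-\Delta=\lambda_j$ on $\mathcal E_j$ and the $\lambda_j>0$ are distinct. Put

$$w_j=\frac{\dim\mathcal E_j}{N},\qquad t_j=m\log(1+\lambda_j),\qquad F(t)=\sum_{t_j\le t}w_j .$$

Let $\hat F$ be the least concave majorant of $F$ on $[0,\infty)$, and let $\sigma=(\hat F')^{1/2}$. Then $\sigma$ is a nonincreasing step function with $\int\sigma^2=1$. Unmarked integrals are over $(0,\infty)$. Define

$$\Phi_p=\sup_{0\le\theta(t)\le1}\Big(\int\sigma\theta\Big)\exp\Big(-\frac1{2p}\int\theta^2\Big)\quad(p<\infty),\qquad \Phi_\infty=\int\sigma .\tag{2}$$

The maximizer is given in Lemma 4. Without the constraint $\theta\le1$ the supremum would be $\sqrt{p/e}$. In particular, $\Phi_p\le\sqrt{p/e}$.

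Let $\gamma_p$ be the $L^p$ norm of a standard Gaussian variable, and put

$$\Psi_p=\frac{\gamma_p}{\sqrt{p/e}}\,\Phi_p\quad(p<\infty),\qquad\Psi_\infty=\Phi_\infty .$$

Stirling's formula gives $\gamma_p^p\asymp(p/e)^{p/2}$ for $p\ge1$. Hence

$$|\Psi_p-\Phi_p|\le Cp^{-1/2},\qquad \gamma_{2p}^{2p}\le C\,2^p\gamma_p^{2p}.\tag{3}$$

**Theorem 1.**

**(a)** *For every $M$ as above, every $\mathcal E$ and every $p\in[1,\infty]$,*
$$\mathsf M\big(\|u\|_p-\Psi_p\big)_+\le C\,\frac{\log(2+\log N)}{\sqrt{\log N}} .$$

**(b)** *If $M$ is strongly isotropy irreducible and $m\ge2$, then for every $\mathcal E$ and every $p\in[1,\infty]$,*
$$\mathsf M\,\big|\,\|u\|_p-\Psi_p\big|\le C(\log N)^{-1/6}.$$

**(c)** *The exponent $1/6$ is optimal. On $S^2$ there are subspaces with $N\to\infty$ and*
$$\mathsf M\|u\|_\infty\le\Psi_\infty-c(\log N)^{-1/6}.$$

**Corollary 2.**

**(i)** *For every $M$, we have $\mathsf M\|u\|_\infty\le\sqrt{2m\log s}+o(1)$ as $N\to\infty$.*

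**(ii)** *Let $M$ be as in Theorem 1(b). Let $\mathcal E$ be any nonzero invariant subspace of the $\lambda$-eigenspace, and put $L=m\log(1+\lambda)$. As $\lambda\to\infty$, uniformly in $\mathcal E$ and $p$,*
$$\mathsf M\|u\|_p=\begin{cases}\gamma_p+o(1),&1\le p\le L,\\ \sqrt L\,e^{-L/(2p)}+o(1),&L\le p\le\infty.\end{cases}$$
*In particular, $\mathsf M\|u\|_\infty=\sqrt{2m\log s}+o(1)$.*

Part (i) replaces $e^{m-1/2}\sqrt{\log\kappa}$ in (1) by $\sqrt{2m\log s}$, and part (ii) shows that this is sharp. For eigenspaces, Weyl's law gives $\log\kappa\asymp\log\lambda$. Thus (ii) proves Gichev's conjecture. The circle, whose eigenspaces have dimension two, has to be excluded.

Three examples indicate the scope of the theorem.

1. For the spectrum $\{1,\dots,n,n!\}$ on the circle, $\Phi_\infty=O(\sqrt{\log n})$. The bound in (1) has order $\sqrt{n\log n}$.
2. Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$ on $S^2$. For $\mathcal E=\mathcal H_1\oplus\dots\oplus\mathcal H_n\oplus\mathcal H_{\lfloor n^2/6\rfloor}$ we get $\mathsf M\|u\|_\infty=(1+\sqrt3)\sqrt{\log n}+o(1)$. Here $\sqrt{2m\log s}\sim\sqrt{8\log n}$, so the single-scale formula does not give the leading term.
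3. Part (b) is false on flat tori, so it does not extend to all isotropy irreducible spaces. Replacing $u(x)$ by $u(kx)$ preserves all norms, while $\Phi_\infty\to\infty$ as $k\to\infty$.

We deduce Theorem 1(a,b) from a statement about Gaussian fields. Let $K_j$ be the reproducing kernel of $\mathcal E_j$ divided by $\dim\mathcal E_j$, so that $K_j(x,x)=1$. Let $X_j$ be independent centered Gaussian fields with covariances $K_j$.

Now allow *arbitrary* weights $w_j>0$ with sum $1$, and define $F,\sigma,\Phi_p$ from these weights. Put

$$X=\sum_j\sqrt{w_j}\,X_j,\qquad D=(\sup\sigma)^{-2}.$$

**Theorem 3.** *For all $p\in[1,\infty]$,*
$$\mathbb E\big(\|X\|_p-\Phi_p\big)_+\le C\,\frac{\log(2+D)}{\sqrt D}+\frac2{\sqrt p}.\tag{4}$$
*If $M$ is strongly isotropy irreducible and $m\ge2$, then also*
$$\mathbb E\|X\|_p\ge\Phi_p-C\min(p,D)^{-1/6}.\tag{5}$$

For these fields, Theorem 3 replaces the constant factor in the Dudley–Fernique theorem by an additive error.

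**Sources of the ideas.** Concave majorants govern the generalized random energy models studied by Bovier and Kurkova [BK], and the scale-inhomogeneous free field of Arguin and Ouimet [AO]. The exponent $1/6$ reflects the $n^{1/3}$ slowdown found by Fang and Zeitouni [FaZ] for inhomogeneous branching Brownian motion. We use a theorem of Jaffuel [Ja] on branching random walks. The decay estimate in Section 4 is a quantitative, rescaled form of Ragozin's idea [Ra] that convolution smooths zonal measures on isotropy irreducible spaces.

## 2. Preliminaries

Let $\lambda_*$ be the first positive eigenvalue of $M$, and put $t_*=m\log(1+\lambda_*)$.

The function $\hat F$ is piecewise linear, with vertices $0=b_0<b_1<\dots<b_n$ at which $\hat F(b_i)=F(b_i)$. Write $\sigma=\sigma_i$ on $(b_{i-1},b_i]$, and put $\sigma_{n+1}=0$. We have $b_1\ge t_*$ and $1/D=\sup_{t>0}F(t)/t$. Hence $D\ge t_*$.

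Let $(\xi_a)$ be an orthonormal basis of the Lie algebra $\mathfrak g$, viewed as vector fields on $M$. Then $\Delta=\sum_a\xi_a^2$.

Let $f$ be a sum of eigenfunctions with eigenvalues at most $\Lambda$. A unit vector $\xi\in\mathfrak g$ acts on such sums as a skew-symmetric operator of $L^2$ norm at most $\sqrt\Lambda$. So $t\mapsto f(\exp(t\xi)x)$ is an exponential sum with frequencies in $[-\sqrt\Lambda,\sqrt\Lambda]$. Every unit tangent vector to $M$ is the value of some unit $\xi$. Bernstein's inequality on the line therefore gives

$$\|\xi f\|_\infty\le\sqrt\Lambda\,\|f\|_\infty,\qquad\|\nabla f\|_\infty\le\sqrt\Lambda\,\|f\|_\infty.\tag{6}$$

We also use the following consequence of $z\le e^{z-1}$:

$$y^p\le(ph)^pe^{y/h-p}\qquad(y\ge0,\ h>0).\tag{7}$$

For $p<\infty$, let $h>0$ be the unique solution of $\int\sigma\min(1,\sigma/h)=ph$. It exists because the left side is positive, continuous and nonincreasing in $h$. Put

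$$\theta=\min(1,\sigma/h),\qquad q=\int\theta^2,\qquad A=\int(\sigma-h)_+ .$$

For $p=\infty$, put $h=0$, $q=b_n$ and $A=\int\sigma$.

**Lemma 4.** *We have $h\le p^{-1/2}$ and $\Phi_p=(A+hq)e^{-q/(2p)}$. If $p<\infty$, then $A+hq=ph$, and $\theta$ attains the supremum in (2).*

*Proof.* The case $p=\infty$ is immediate, so let $p<\infty$. First, $ph\le\int\sigma^2/h=1/h$. Next, $\sigma\theta=(\sigma-h)_++h\theta^2$ pointwise, so $ph=A+hq$.

For any $0\le\vartheta\le1$, inequality (7) gives

$$\Big(\int\sigma\vartheta\Big)^pe^{-\frac12\int\vartheta^2}\le(ph)^p\exp\Big(\int\Big(\frac{\sigma\vartheta}h-\frac{\vartheta^2}2\Big)-p\Big)\le(ph)^pe^{-q/2}.$$

The second step holds because $\vartheta=\theta$ maximizes the integrand pointwise. Both steps are equalities for $\vartheta=\theta$. ∎

## 3. The upper bound

Define

$$X^{(i)}=\sum_{b_{i-1}<t_j\le b_i}\sqrt{w_j}\,X_j,\qquad W_i=\sum_{k\le i}\frac{X^{(k)}}{\sigma_k}.$$

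The fields $X^{(i)}$ are independent, with pointwise variances $\sigma_i^2(b_i-b_{i-1})$. So $W_i(x)$ has variance exactly $b_i$. Moreover, $W_i$ involves only eigenvalues below $e^{b_i/m}$.

**Lemma 5.** $\ \mathbb E(\|W_i\|_\infty-b_i)_+\le C\log(1+b_i)$.

*Proof.* Write $W=W_i$, $b=b_i$ and $\varepsilon=1/(2+b)$. By (6), we have $|W|\ge(1-\varepsilon)\|W\|_\infty$ on a ball of radius $\varepsilon e^{-b/(2m)}$. This ball has measure at least $c\varepsilon^me^{-b/2}$. Therefore

$$Q:=e^{-b/2}\int_Me^{|W|}\ge c\,\varepsilon^m\exp\big((1-\varepsilon)\|W\|_\infty-b\big).$$

Taking logarithms and using $\varepsilon b\le1$ and $\log Q\le Q$, we get

$$(1-\varepsilon)(\|W\|_\infty-b)\le C\log(2+b)+Q.$$

Since $\mathbb EQ\le2$, $\varepsilon\le1/2$ and $b\ge t_*$, the lemma follows. ∎

*Proof of (4).* Put $a_i=(\sigma_i-h)_+$. Split $X=U+V$, where

$$U=\sum_i\min(1,h/\sigma_i)X^{(i)},\qquad V=\sum_i\frac{a_i}{\sigma_i}X^{(i)}=\sum_i(a_i-a_{i+1})W_i .$$

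The coefficients $a_i-a_{i+1}$ are nonnegative, and $\sum_i(a_i-a_{i+1})b_i=A$. Lemma 5 gives

$$\mathbb E(\|V\|_\infty-A)_+\le C\sum_i(a_i-a_{i+1})\log(1+b_i)\le C\int\frac{\sigma(t)}{1+t}\,dt\le C\,\frac{\log(2+D)}{\sqrt D}.\tag{8}$$

In the last step we used $\sigma\le D^{-1/2}$ on $(0,D)$ and Cauchy–Schwarz on $(D,\infty)$. For $p=\infty$ we have $V=X$ and $A=\Phi_\infty$, so (8) proves (4).

Let $p<\infty$. Then

$$\|X\|_p\le(\|V\|_\infty-A)_++\big\|A+|U|\big\|_p .\tag{9}$$

The variance of $U(x)$ is $\int\min(\sigma,h)^2=h^2q$. By (7) and Lemma 4,

$$\mathbb E(A+|U(x)|)^p\le2(ph)^pe^{A/h+q/2-p}=2(ph)^pe^{-q/2}=2\Phi_p^p .$$

So $Q=\Phi_p^{-p}\big\|A+|U|\big\|_p^p$ has mean at most $2$. Since $(Q^{1/p}-1)_+\le Q/p$,

$$\mathbb E\Big(\big\|A+|U|\big\|_p-\Phi_p\Big)_+\le\frac{2\Phi_p}p\le\frac2{\sqrt p}.$$

Together with (8) and (9), this proves (4). ∎

## 4. Uniform decay of reproducing kernels

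In Sections 4 and 5, $M$ is strongly isotropy irreducible and $m\ge2$. We write $d$ for the Riemannian distance.

**Proposition 6.** *There are $C,\delta,r_0>0$ with the following property. Let $\mathcal V\neq0$ be an invariant subspace of the $\lambda$-eigenspace, $\lambda>0$, and let $K$ be its reproducing kernel divided by $\dim\mathcal V$. Then*

$$|K(x,y)|\le C\big(\sqrt\lambda\,d(x,y)\big)^{-\delta}\qquad\text{whenever }0<d(x,y)\le r_0 .$$

*Proof.* Let $\mathfrak h$ be the Lie algebra of $H$, and let $\mathfrak p=\mathfrak h^\perp\cong T_oM$. By invariance we may take $y=o$ and $x=go$, where $g=\exp(rZ)$, $r=d(x,o)$, and $Z\in\mathfrak p$ is a unit vector. Put $f=K(\cdot,o)$. Since $|f|\le1$, we may assume $r\sqrt\lambda\ge1$.

*Step 1: averaging.* Let $\pi$ be the representation of $G$ on $\mathcal V$. Put

$$v=f/\|f\|_2,\qquad P=\int_{H^0}\pi(k)\,dk,\qquad T=P\pi(g)P.$$

Then $Pv=v$, and $f(g'o)=\langle\pi(g')v,v\rangle$ for all $g'\in G$. Let $\Omega=(H^0)^{2m}$, with a bi-invariant metric and Haar probability measure. By Cauchy–Schwarz and Jensen's inequality for the spectral measure of $T^*T$,

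$$f(go)^{2m}\le\langle T^*Tv,v\rangle^m\le\langle(T^*T)^mv,v\rangle=\int_\Omega f(k_1g^{-1}k_2g\cdots k_{2m-1}g^{-1}k_{2m}g\,o)\,dk .$$

Take the partial products $k_1\cdots k_i$ as new variables. This preserves Haar measure and gives

$$f(go)^{2m}\le\int_\Omega f\circ\Theta,\qquad\Theta(k)=\Big(\prod_{i=1}^{2m}\exp\big((-1)^ir\operatorname{Ad}(k_i)Z\big)\Big)o.\tag{10}$$

*Step 2: rescaling.* For small $|r|$, the image of $\Theta$ lies in the analytic chart $Y\mapsto\exp(Y)o$, where $Y\in\mathfrak p$ is near $0$. In this chart $\Theta=r\psi_{r,Z}$. The map $\psi_{r,Z}(k)$ is jointly analytic in $(r,Z,k)$, including at $r=0$, and

$$\psi_{0,Z}(k)=\sum_i(-1)^i\operatorname{Ad}(k_i)Z.$$

The differential of $\psi_{0,Z}$ at $k$ has image $\sum_i\operatorname{Ad}(k_i)[\mathfrak h,Z]$.

We have $[\mathfrak h,Z]\ne0$, since otherwise $\mathbb RZ$ would be a proper $H^0$-invariant subspace of $\mathfrak p$. By irreducibility the translates of $[\mathfrak h,Z]$ span $\mathfrak p$, and $m$ translates suffice. Hence

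$$J_{r,Z}=\det\big(d\psi_{r,Z}\,d\psi_{r,Z}^*\big)$$

is not identically zero on $\Omega$ when $r=0$. By compactness of the unit sphere in $\mathfrak p$, the same holds for all unit $Z$ and all $|r|\le r_0$, if $r_0$ is small.

*Step 3: sublevel sets.* We claim that there are $C$ and $\nu\in(0,1]$ such that

$$|\{k\in\Omega:J_{r,Z}(k)\le\varepsilon\}|\le C\varepsilon^\nu\qquad(\varepsilon>0,\ |r|\le r_0,\ |Z|=1).\tag{11}$$

Fix $(r,Z,k)$. The function $J_{r,Z}$ is analytic and not identically zero on the connected manifold $\Omega$. So in suitable local coordinates some derivative $\partial_1^lJ_{r,Z}(k)$, with $l\ge0$, is nonzero. It stays bounded away from zero in a neighbourhood of $(r,Z,k)$.

If $l=0$, the sublevel set misses this neighbourhood for small $\varepsilon$. If $l\ge1$, we use Fubini's theorem and the standard estimate [CCW]: if $|\varphi^{(l)}|\ge1$ on an interval, then $|\{|\varphi|\le\varepsilon\}|\le C_l\varepsilon^{1/l}$ there. A finite cover of the compact set of triples $(r,Z,k)$ gives (11).

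*Step 4: integration by parts.* Write $\psi=\psi_{r,Z}$ and $J=J_{r,Z}$. In our chart, $\xi_a$ is a smooth $\mathfrak p$-valued function. On $\{J>0\}$ define the vector fields

$$Y_a=d\psi^*(d\psi\,d\psi^*)^{-1}\xi_a(r\psi).$$

They satisfy $d\Theta(Y_a)=r\,\xi_a\circ\Theta$.

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\varepsilon\le1$ put $\chi=\chi_0(J/\varepsilon)$. The first two derivatives of $\psi$ are bounded uniformly in $r$ and $Z$. Cramer's rule therefore gives $|\operatorname{div}(\chi Y_a)|\le C\varepsilon^{-2}$.

We have $f=-\lambda^{-1}\sum_a\xi_a^2f$, and $|\xi_af|\le\sqrt\lambda$ by (6). The divergence theorem gives

$$\Big|\int_\Omega\chi\,f\circ\Theta\Big|=\frac1{r\lambda}\Big|\sum_a\int_\Omega\operatorname{div}(\chi Y_a)\,(\xi_af)\circ\Theta\Big|\le\frac{C}{\varepsilon^2r\sqrt\lambda}.$$

Combining this with (10) and (11), we get

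$$f(go)^{2m}\le C\varepsilon^\nu+\frac{C}{\varepsilon^2r\sqrt\lambda}.$$

The choice $\varepsilon=(r\sqrt\lambda)^{-1/3}$ proves the proposition with $\delta=\nu/(6m)$. ∎

## 5. The lower bound

### 5.1. A branching random walk

Put $\alpha=2m\log2$. Attach independent standard Gaussian variables $g(z)$ to the non-root vertices of the infinite $2^m$-ary tree. Let $S(z)$ be their sum along the path from the root to $z$. A *ray* is an infinite path $(x_k)_{k\ge0}$ from the root, with $x_k$ at depth $k$.

We use the following case of Jaffuel's theorem [Ja, Theorem 1.2]. Let $\mathsf V$ be a branching random walk with independent, identically distributed Gaussian steps on this tree. Suppose that

$$\mathbb E\sum_{|z|=1}e^{-\mathsf V(z)}=1,\qquad\mathbb E\sum_{|z|=1}\mathsf V(z)e^{-\mathsf V(z)}=0.$$

Then, for every sufficiently large $a$, with positive probability some ray satisfies $\mathsf V(x_k)\le ak^{1/3}$ for all $k\ge1$.

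**Lemma 7.** *There are a constant $a$ and a random variable $\Xi\ge0$ with $\mathbb E\Xi<\infty$ such that, almost surely, some ray satisfies*
$$S(x_k)\ge\sqrt\alpha\,k-ak^{1/3}-\Xi\qquad\text{for all }k.$$

*Proof.* Since $2^m=e^{\alpha/2}$, the walk $\mathsf V(z)=\alpha|z|-\sqrt\alpha\,S(z)$ satisfies the two conditions above. So for a suitable $a$, the assertion with $\Xi=0$ holds with some probability $\beta>0$.

Fix a ray $(z_k)$. For $j\ge1$, let $y_j\ne z_j$ be another child of $z_{j-1}$. The subtrees rooted at the $y_j$ are disjoint. Let $I$ be the first $j$ such that the assertion with $\Xi=0$ holds in the subtree rooted at $y_j$. Then $I$ is geometric with mean $1/\beta$, and it is independent of all the $g(z_j)$ and $g(y_j)$.

Follow the path from the root to $y_I$, and then the good ray below $y_I$. This ray works if $\Xi$ is the sum of $|g(z)|+\sqrt\alpha$ over the $I$ non-root vertices of that path. Finally, $\mathbb E\Xi\le(1+\sqrt\alpha)/\beta$. ∎

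### 5.2. Proof of (5)

Put $R=\min(p,D)$, so that $R\ge\min(1,t_*)$. Let $h,q,A$ be as in Lemma 4.

*Step 1: a truncated profile.* Let $b=|\{\sigma>h\}|$. Then $b\le q$ and $h^2(q-b)=\int_b^\infty\sigma^2$. Put

$$\tau=\max(\sigma,h)\mathbf 1_{(0,q]},\qquad\tilde F(t)=\int_0^t\tau^2.$$

The function $\tau$ is nonincreasing, and

$$\tau\le R^{-1/2},\qquad\int\tau^2=1,\qquad\int\tau=A+hq.$$

Thus $\tilde F$ is concave and nondecreasing, and it equals $1$ on $[q,\infty)$. Also $\tilde F\ge\hat F\ge F$.

*Step 2: a tree in $M$.* Construct a Cantor set in $[0,1]$ whose intervals of generation $k$ have length $2^{-k}/(k+1)$, with the two children of each interval placed at its ends. The gap between the children of an interval of generation $k$ is $2^{-k}/((k+1)(k+2))$.

Products of these intervals form a $2^m$-ary tree of cubes in $[0,1]^m$. Fix a bi-Lipschitz embedding of $[0,1]^m$ in $M$ whose image has diameter at most $r_0$.

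Let $\ell=\lfloor q/\alpha\rfloor$. Let $\mathcal T\subset M$ consist of the images of the centres of the cubes of generation $\ell$, identified with the vertices at depth $\ell$. Then

$$|\mathcal T|=2^{m\ell}\le e^{q/2}.$$

If distinct $x,y\in\mathcal T$ have their last common ancestor at depth $k$, then

$$c\,2^{-k}(k+2)^{-2}\le d(x,y)\le r_0.$$

*Step 3: covariances.* Let $x,y,k$ be as above, and put $\eta=\delta/(2m)$. We have $\sqrt{\lambda_j}\ge c\,e^{t_j/(2m)}$ and $2^{-k}=e^{-\alpha k/(2m)}$. By Proposition 6 there is a constant $B_0>0$ such that

$$K_j(x,y)\le\min\big(1,e^{-\eta(t_j-z)}\big),\qquad z=\alpha k+B_0\log(k+2).$$

The right side equals $\mathbb P(t_j\le z+\zeta)$, where $\zeta$ is exponential with mean $1/\eta$. Summing with the weights $w_j$ and applying Jensen's inequality to $\tilde F$, we get

$$\mathbb E\,X(x)X(y)\le\mathbb EF(z+\zeta)\le\tilde F(z+1/\eta)\le\tilde F(v_k),\qquad v_k:=\alpha k+B\log(k+2).\tag{12}$$

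Here $B$ is a sufficiently large constant. We also require $B\log2\ge\alpha$, so that $v_\ell\ge q$.

For $k\ge1$ put $\rho_k=(\tilde F(v_k)-\tilde F(v_{k-1}))^{1/2}$. The sequence $\tilde F(v_k)$ is concave, so $\rho_k$ is nonincreasing. Moreover,

$$\rho_{\ell+1}=0,\qquad\rho_k\le CR^{-1/2},\qquad\sum_k\rho_k^2\le1.$$

Use the second bound for $k\le R$ and Cauchy–Schwarz for $k>R$. This gives

$$\sum_k\rho_kk^{-2/3}\le CR^{-1/6}.\tag{13}$$

*Step 4: comparison.* For $x\in\mathcal T$, let $x_i$ be its ancestor at depth $i$, and put

$$Y(x)=\sum_{i=1}^\ell\rho_i\,g(x_i)=\sum_{i=1}^\ell(\rho_i-\rho_{i+1})S(x_i).$$

By (12),

$$\mathbb E(Y(x)-Y(y))^2=2\big(1-\tilde F(v_k)\big)\le\mathbb E(X(x)-X(y))^2 .$$

By the Sudakov–Fernique inequality, this comparison of increments of centered Gaussian vectors implies $\mathbb E\max_{\mathcal T}X\ge\mathbb E\max_{\mathcal T}Y$.

Evaluate $Y$ on the ray of Lemma 7 and sum by parts. Using $k^{1/3}-(k-1)^{1/3}\le k^{-2/3}$ and (13), we obtain

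$$\mathbb E\max_{\mathcal T}X\ge\sqrt\alpha\sum_k\rho_k-a\sum_k\rho_kk^{-2/3}-\rho_1\mathbb E\Xi\ge\sqrt\alpha\sum_k\rho_k-CR^{-1/6}.$$

Next, $v_k-v_{k-1}\le\alpha+B/k$. Cauchy–Schwarz on each interval $(v_{k-1},v_k)$, followed by (13), gives

$$\int\tau\le v_0R^{-1/2}+\sum_k\rho_k\sqrt{\alpha+B/k}\le\sqrt\alpha\sum_k\rho_k+CR^{-1/6}.$$

Therefore

$$\mathbb E\max_{\mathcal T}|X|\ge A+hq-CR^{-1/6}.\tag{14}$$

For $p=\infty$ this proves (5).

*Step 5: finite $p$.* By invariance of the measure and Jensen's inequality,

$$|\mathcal T|\,\|X\|_p^p=\int_G\sum_{x\in\mathcal T}|X(g'x)|^p\,dg'\ge\Big(\int_G\max_{x\in\mathcal T}|X(g'x)|\,dg'\Big)^p.$$

The law of $X$ is $G$-invariant, and $|\mathcal T|\le e^{q/2}$. So (14) and Lemma 4 give

$$\mathbb E\|X\|_p\ge e^{-q/(2p)}\,\mathbb E\max_{\mathcal T}|X|\ge\Phi_p-CR^{-1/6}.$$

This completes the proof of Theorem 3. ∎

## 6. Proofs of Theorem 1(a,b) and Corollary 2

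Take $w_j=\dim\mathcal E_j/N$. Then $\sqrt N X$ is a standard Gaussian vector in $\mathcal E$.

*Passing to the sphere.* Write $X=\varrho u$, where $\varrho=\|X\|_2$. Then $u$ is uniform on the unit sphere and independent of $\varrho$. Since $\mathbb E\varrho^2=1$,

$$0\le1-\mathbb E\varrho=\tfrac12\mathbb E(\varrho-1)^2\le\tfrac12\mathbb E(\varrho^2-1)^2=1/N.$$

The reproducing kernel of $\mathcal E$ equals $N$ on the diagonal, so $\|u\|_p\le\|u\|_\infty\le\sqrt N$. Apply Jensen's inequality conditionally on $u$. For every convex $1$-Lipschitz function $\varphi$ we get

$$\mathsf M\varphi(\|u\|_p)\le\mathbb E\varphi(\|X\|_p)+N^{-1/2}.\tag{15}$$

It therefore suffices to prove (a) and (b) with $X$ in place of $u$.

*The size of $D$.* Weyl's law gives

$$F(t)\le Ce^{t/2}/N.\tag{16}$$

Also $F=0$ on $[0,t_*)$. Considering $t\le\log N$ and $t>\log N$ separately, we find $F(t)/t\le C/\log N$. Hence $D\ge c_0\log N$ for some constant $c_0\in(0,1]$.

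*The case $p\ge c_0\log N$.* Part (a) follows from (3) and (4). Part (b) follows from (3), (4), (5) and the identity $|y|=2y_+-y$.

*The case $p<c_0\log N$.* Here $p\le D$, so $\theta=\sqrt p\,\sigma$ is admissible in (2). Thus $\Phi_p=\sqrt{p/e}$ and $\Psi_p=\gamma_p$.

The covariance $K$ of $X$ is $1/N$ times the reproducing kernel of $\mathcal E$, so $\iint_{M\times M} K^2=1/N$. The Hermite expansion of $|y|^p$ contains only even degrees. Therefore

$$\operatorname{Cov}\big(|X(x)|^p,|X(y)|^p\big)\le K(x,y)^2\gamma_{2p}^{2p}.$$

By (3), the variable $Q=\gamma_p^{-p}\|X\|_p^p$ has mean $1$ and variance at most $C2^p/N$. Since $|Q^{1/p}-1|\le|Q-1|$ and $p\le\log N$,

$$\mathbb E\big|\|X\|_p-\gamma_p\big|\le C\sqrt{\log N}\;N^{-(1-\log2)/2}\le CN^{-1/7}.$$

This proves (a) and (b). ∎

*Proof of Corollary 2.* (i) Put $L=m\log(1+ms^2)$. Then $\sum_jw_je^{t_j/m}=e^{L/m}$, and Markov's inequality gives

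$$\int_t^\infty\sigma^2=1-\hat F(t)\le1-F(t)\le e^{(L-t)/m}.$$

In particular $F(L+m\log2)\ge1/2$. So $L\to\infty$ as $N\to\infty$, by (16).

Cauchy–Schwarz on $(0,t)$ and on successive unit intervals beyond $t$ gives

$$\Phi_\infty\le\sqrt t+Ce^{(L-t)/(2m)}.$$

Taking $t=L+m\log(1+L)$, we get $\Phi_\infty\le\sqrt L+o(1)=\sqrt{2m\log s}+o(1)$. Now apply Theorem 1(a).

(ii) Here $\sigma=L^{-1/2}\mathbf 1_{(0,L]}$ and $D=L$. Hence

$$\Phi_p=\max_{0\le y\le L}\sqrt y\,e^{-y/(2p)},$$

and the maximum is attained at $y=\min(p,L)$. By (5), $\sqrt N\ge\mathbb E\|X\|_\infty\ge\sqrt L-C$, so $N\to\infty$ as $\lambda\to\infty$. Now apply Theorem 1(b) and (3). ∎

## 7. Optimality: proof of Theorem 1(c)

On the unit sphere $S^2$, the space $\mathcal H_l$ has dimension $2l+1$ and parameter $t(l)=2\log(1+l+l^2)$.

*Step 1: the subspace.* Let $n$ be large, and put $\Lambda=e^{4n^3}$ and $b_0=0$. For $1\le i\le n$ put

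$$l_i=\big\lceil e^{(10n^3+in^2)/4}\big\rceil,\qquad b_i=t(l_i)=10n^3+in^2+o(1).$$

Let $k_i$ be the least integer such that $\mathcal E^{(i)}=\bigoplus_{l_i-k_i<l\le l_i}\mathcal H_l$ has dimension

$$N_i\ge\Lambda(2-i/n)(b_i-b_{i-1}).$$

Since $e^{5n^3/2}\le l_i\le2e^{11n^3/4}$, we have, uniformly in $i$,

$$k_i=o(l_i),\qquad\frac{N_i}{b_i-b_{i-1}}=\Lambda\Big(2-\frac in+o\Big(\frac1n\Big)\Big).\tag{17}$$

The blocks of degrees are disjoint. Let $\mathcal E=\bigoplus_i\mathcal E^{(i)}$. Then $N\asymp\Lambda n^3$, so $\log N\sim4n^3$.

By (17), the polygon through the points $(b_i,F(b_i))$, continued by the constant $1$, is concave, with slopes at most $3\Lambda/N$. To see that it majorizes $F$, it suffices to check the jump points $t(l_i-k)$, $0\le k<k_i$. At these points,

$$F(b_i)-F(t(l_i-k))\ge\frac{kl_i}N\ge\frac{3\Lambda}N\cdot\frac{8k}{l_i}\ge\frac{3\Lambda}N\big(b_i-t(l_i-k)\big).$$

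So the polygon is $\hat F$. Put $\mu_i=\sigma_i-\sigma_{i+1}$. By (17),

$$\sum_i\mu_i=\sigma_1\le Cn^{-3/2},\qquad\mu_i\ge cn^{-5/2},\qquad\mu_n\ge cn^{-3/2}.$$

*Step 2: a pointwise deficit.* With $W_i$ as in Section 3, put

$$Z_i=W_i-b_i,\qquad\Gamma=|Z_n|+\frac1n\sum_{i=1}^n|Z_i|,\qquad\Xi=2\sum_i\mu_i(\|W_i\|_\infty-b_i)_+.$$

Using $y=2y_+-|y|$, we get

$$X(x)-\Phi_\infty=\sum_i\mu_iZ_i(x)\le\Xi-cn^{-3/2}\,\Gamma(x).\tag{18}$$

Lemma 5 gives $\mathbb E\Xi\le Cn^{-3/2}\log n$.

*Step 3: $\Gamma$ is large everywhere.* Fix $x$, and consider the tilted measure

$$d\tilde{\mathbb P}=e^{W_n(x)-b_n/2}\,d\mathbb P=e^{Z_n(x)+b_n/2}\,d\mathbb P.$$

Under $\tilde{\mathbb P}$, the sequence $(Z_i(x))_{i\le n}$ is a centered Gaussian walk with step variances at least $n^2/2$. Its joint density is therefore at most $n^{-n}$.

The event $\Gamma(x)\le n/50$ forces $|Z_n(x)|\le n/50$. It also confines the walk to an $\ell^1$ ball of radius $n^2/50$, whose volume is $(n^2/25)^n/n!\le(en/25)^n$. Therefore

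$$\mathbb P\big(\Gamma(x)\le n/50\big)\le e^{-b_n/2}e^{n/50}(e/25)^n\le2^{-n}e^{-b_n/2}.\tag{19}$$

By Lemma 5 and Markov's inequality, $\|W_i\|_\infty\le2b_i$ holds for all $i$ outside an event of probability $O(n^{-2}\log n)$. When these bounds hold, (6) shows that $\Gamma$ is Lipschitz with constant $4b_ne^{b_n/4}$. If in addition $\min\Gamma\le n/100$, then the set $\{\Gamma\le n/50\}$ has measure at least $cn^{-4}e^{-b_n/2}$.

By (19), the expected measure of this set is at most $2^{-n}e^{-b_n/2}$. Hence

$$\mathbb P(\min\Gamma\le n/100)\le Cn^{-2}\log n+Cn^42^{-n}\longrightarrow0.$$

*Step 4: conclusion.* The same argument applies to $-X$, with the same $\Xi$. By (18), we always have $\|X\|_\infty\le\Phi_\infty+\Xi$. With probability tending to $1$, we have $\|X\|_\infty\le\Phi_\infty+\Xi-cn^{-1/2}$. Thus

$$\mathbb E\|X\|_\infty\le\Phi_\infty+Cn^{-3/2}\log n-cn^{-1/2}.$$

Since $n^{-1/2}\asymp(\log N)^{-1/6}$, inequality (15) with $\varphi(y)=y$ completes the proof. ∎
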